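\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fs}{f_{\rho}^{*}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{A Short Proof of the Optimality of\\ Misspecified Spectral Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In misspecified kernel regression, the target is only assumed to lie in a power
space $[\cH]^{s}$ of a reproducing kernel Hilbert space $\cH$, and it may be
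unbounded. Zhang, Li and Lin proved that a spectral algorithm of qualification
$\tau$ is nevertheless minimax optimal for $\alpha_0-\frac1\beta<s\le2\tau$, where
$\alpha_0$ is the embedding index and $\beta$ is the eigenvalue decay rate. Their
proof uses real interpolation, truncation, vector and operator Bernstein
inequalities, and inequalities for fractional powers of operators. We prove their
theorem in full from the spectral theorem and the inequalities of Markov and
Chebyshev. Operator concentration is replaced by a second moment computation for a
product of independent projections. The proof needs only a fourth moment of the
noise.
\end{abstract}

\section{Introduction}

Let $(x_1,y_1),\dots,(x_n,y_n)$ be independent observations from a distribution
$\rho$ on $\cX\times\mathbb{R}$. Least-squares regression asks for an estimate of
$\fs(x)=\E(y\mid x)$. A \emph{spectral algorithm} produces one in a reproducing
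kernel Hilbert space (RKHS) $\cH$ by applying a regularized inverse of the sample
covariance operator. Its rate of convergence is governed by the qualification
$\tau$ of the algorithm, the smoothness $s$ of $\fs$, and the eigenvalue decay rate
$\beta$ and embedding index $\alpha_0$ of $\cH$.

The problem is misspecified when $s<1$, and $\fs$ can be unbounded when
$s<\alpha_0$. The main theorem of \citet{ZLL} shows that the squared $L^2$ error
has the minimax order $n^{-s\beta/(s\beta+1)}$ throughout the range
$\alpha_0-\frac1\beta<s\le2\tau$, with no boundedness assumption. It also covers
stronger norms, and gives a slower rate for smaller $s$. Much of the proof serves
to make exponential inequalities applicable to an unbounded target.

This paper gives a proof with no exponential inequality. It rests on one
observation: at the prescribed regularization level, the squared length $K$ of the
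normalized feature vectors is smaller than $n$ by a \emph{power} of $n$. Low
moments are then enough. There are three simplifications.
\begin{itemize}
\item \emph{No operator concentration.} We split the sample into a fixed number of
blocks and attach to each block the projection onto the directions that it
underestimates. Each projection shrinks mean squares by a factor $O(K/n)$, so their
product is small. This bounds the regularized sample covariance from below
(Lemma~\ref{lem:cov}).

\item \emph{No $L^q$-embedding and no truncation.} The sampling fluctuation caused
by the unbounded part of $\fs$ has variance at most $K/n$ times the squared
approximation error. Chebyshev's inequality disposes of it.

\item \emph{No operator monotonicity.} A single scalar inequality, applied to
matrix entries, treats every $s>1$ (Lemma~\ref{lem:power}). The two regimes of the
theorem also merge into one statement (Theorem~\ref{thm:general}).
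\end{itemize}

Section~\ref{sec:pre} fixes the notation and Section~\ref{sec:main} states the
results. Section~\ref{sec:disc} compares the two proofs.
Section~\ref{sec:proofs} contains the complete argument, which assumes no result
from the papers cited below.

\subsection{Related work}

The operator approach to kernel regression and spectral algorithms was developed by
\citet{BPR}, \citet{CDV}, \citet{BM} and \citet{LRRC}, among others. The embedding
property was brought to the misspecified problem by \citet{SHS}, \citet{PRB} and
\citet{FS}, for bounded targets. Boundedness was removed by \citet{ZLLL} for ridge
regression and by \citet{ZLL} for general filters. Later work treats vector-valued
outputs \citep{MSMGL}, exact error curves for analytic filters \citep{LGSL} and
random projections \citep{WW}. For well-specified ridge regression, \citet{MMMG}
allow noise with finitely many moments by means of a Fuk--Nagaev inequality.

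Closest in aim is the note of \citet{MR}, which avoids matrix concentration through
exchangeability and the Sherman--Morrison formula. It bounds the expected $L^2$
error of well-specified ridge regression. That argument uses the resolvent form of
the ridge filter, whereas the filters here may be discontinuous.

Several of our ingredients are known. Lemma~\ref{lem:basic} is standard
\citep{CDV,LRRC,FS}. The error decomposition is the usual one; compare \citet{HKZ}
and \citet{ZLL}. The variance bound for the approximation residual is the
computation of \citet{CDL} for least squares on a finite-dimensional space.
Lemma~\ref{lem:power} is a weighted form of the classical fact that Lipschitz
functions are Lipschitz in Hilbert--Schmidt norm \citep[see][]{Kit}.

The conclusion of Lemma~\ref{lem:cov} is of a kind usually derived, with better
constants, from matrix Chernoff or Bernstein bounds \citep{Tropp}. Our proof of it
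borrows two ideas. Multiplying errors from independent batches is the principle of
the golfing scheme of \citet{Gross} and of the randomized Kaczmarz method
\citep{SV}. Inequality~\eqref{eq:union} for products of projections is known from
noncommutative union bounds (\citealp{Sen}; \citealp[Lemma~A.2]{CVY}). We have not
seen these ideas combined in this way for kernel regression.

\section{Preliminaries}\label{sec:pre}

\subsection{Basic concepts}

Let $\cX\subseteq\mathbb{R}^d$ be compact, let $\mu$ be the marginal of $\rho$ on
$\cX$, and write $L^p=L^p(\cX,\mu)$. We assume $\E y^2<\infty$. Let $\cH$ be the
separable RKHS of a continuous kernel $k$ with $k(x,x)\le\kappa^2$, and put
$k_x=k(x,\cdot)$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to
$\cH$. For operators, $\|\cdot\|$ is the operator norm, $\|\cdot\|_2$ is the
Hilbert--Schmidt norm, and $A\preceq B$ means that $B-A$ is positive semi-definite.
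We write $(v\otimes w)f=\langle w,f\rangle v$.

The covariance operator $T=\E\,k_x\otimes k_x$ is trace class and satisfies
$\langle Tf,f\rangle=\|f\|_{L^2}^2$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be its
positive eigenvalues, with eigenfunctions $e_i\in\cH$ orthonormal in $L^2$. Then
$\{\lambda_i^{1/2}e_i\}$ is an orthonormal basis of $(\ker T)^\perp$, and the
elements of $\ker T$ vanish $\mu$-a.e. For $s\ge0$, the power space
$[\cH]^s\subseteq L^2$ consists of the sums $f=\sum_if_ie_i$ for which
\[
\|f\|_{[\cH]^s}^2:=\sum_i\lambda_i^{-s}f_i^2<\infty .
\]
For $s=0$ this is the $L^2$ norm.

\subsection{Spectral algorithms}

\begin{definition}[Filter function]
Let $\varphi_\nu:[0,\kappa^2]\to[0,\infty)$ be indexed by
$\nu\in\Gamma\subseteq(0,\infty)$, and set
$\psi_\nu(\lambda)=1-\lambda\varphi_\nu(\lambda)$. The family is a filter of
qualification $\tau\ge1$ if there are constants $E,F_\tau$ such that, for all
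$\nu$ and $\lambda$,
\begin{equation}\label{eq:filter}
\lambda^\theta\varphi_\nu(\lambda)\le E\nu^{1-\theta}\quad(0\le\theta\le1),
\qquad
\lambda^\theta|\psi_\nu(\lambda)|\le F_\tau\nu^{-\theta}\quad(0\le\theta\le\tau).
\end{equation}
\end{definition}

\begin{definition}[Spectral algorithm]
The estimator associated with a filter is
\[
\hat f_\nu=\varphi_\nu(T_X)g_Z,\qquad\text{where}\quad
T_X=\frac1n\sum_{i=1}^nk_{x_i}\otimes k_{x_i},\quad
g_Z=\frac1n\sum_{i=1}^ny_ik_{x_i}.
\]
\end{definition}

Kernel ridge regression, gradient flow and spectral cut-off are all of this form.

\section{Main results}\label{sec:main}

\subsection{Assumptions}

The four assumptions are those of \citet{ZLL}.

\begin{assumption}[Eigenvalue decay rate]\label{a:edr}
For some $\beta>1$ and $c_\lambda,C_\lambda>0$, the eigenvalues satisfy
$c_\lambda i^{-\beta}\le\lambda_i\le C_\lambda i^{-\beta}$.
\end{assumption}

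\begin{assumption}[Embedding index]\label{a:emb}
Let $M_\alpha\in(0,\infty]$ be the norm of the inclusion of $[\cH]^\alpha$ in
$L^\infty$. The index $\alpha_0=\inf\{\alpha\in[1/\beta,1]:M_\alpha<\infty\}$ is
less than $1$.
\end{assumption}

The power spaces are nested, so $M_\alpha<\infty$ for every $\alpha>\alpha_0$.

\begin{assumption}[Source condition]\label{a:src}
For some $s,R>0$, we have $\fs\in[\cH]^s$ and $\|\fs\|_{[\cH]^s}\le R$.
\end{assumption}

\begin{assumption}[Moment of error]\label{a:mom}
For some $\sigma,L>0$, the noise $\epsilon=y-\fs(x)$ obeys
$\E(|\epsilon|^j\mid x)\le\frac12j!\,\sigma^2L^{j-2}$ almost surely for all integers
$j\ge2$.
\end{assumption}

\subsection{Convergence results}

Our goal is the following theorem.

\begin{theorem}[Upper bound; {\citealp[Theorem~1]{ZLL}}]\label{thm:main}
Let Assumptions \ref{a:edr}--\ref{a:mom} hold with $0<s\le2\tau$, and let
$0\le\gamma\le\min(s,1)$. In each case below there is a constant $C$, independent
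of $n$ and $\delta$, and for every $\delta\in(0,1)$ a threshold $N$, such that the
stated bound holds with probability at least $1-\delta$ whenever $n\ge N$.
\begin{itemize}
\item If $s+\frac1\beta>\alpha_0$ and $\nu\asymp n^{\frac{\beta}{s\beta+1}}$, then
\[
\|\hat f_\nu-\fs\|_{[\cH]^\gamma}^2\le
C\Big(\ln\frac6\delta\Big)^2n^{-\frac{(s-\gamma)\beta}{s\beta+1}} .
\]
\item If $s+\frac1\beta\le\alpha_0$ and $\nu\asymp(n/\ln^rn)^{1/\alpha}$ with
$\alpha>\alpha_0$ and $r>1$, then
\[
\|\hat f_\nu-\fs\|_{[\cH]^\gamma}^2\le
C\Big(\ln\frac6\delta\Big)^2\Big(\frac{n}{\ln^rn}\Big)^{-\frac{s-\gamma}{\alpha}} .
\]
\end{itemize}
The threshold $N$ is determined by $\delta$, the quantities in the assumptions, and
the exponents and constants in the choice of $\nu$.
\end{theorem}

We deduce both cases from one stronger statement.

\begin{theorem}[Unified upper bound]\label{thm:general}
Suppose that $\lambda_i\le C_\lambda i^{-\beta}$ with $\beta>1$, that Assumptions
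\ref{a:emb} and \ref{a:src} hold with $0<s\le2\tau$, and that
$\E(\epsilon^4\mid x)\le\sigma_4^4$ almost surely for some $\sigma_4>0$. Fix $b>0$
and an exponent $a$ with
\[
a>\alpha_0\qquad\text{and}\qquad a\ge s+\tfrac1\beta .
\]
There are $C_1,C_2,\eta>0$ such that, whenever $\nu\ge1$ and $n\ge b\nu^a$, with
probability at least $1-C_2\nu^{-\eta}$,
\[
\|\hat f_\nu-\fs\|_{[\cH]^\gamma}^2\le C_1\nu^{-(s-\gamma)}
\qquad\text{for all }0\le\gamma\le\min(s,1).
\]
The constants $C_2$ and $\eta$ depend only on $a,b,s,\beta,C_\lambda,\alpha_0$ and
$M_{\alpha'}$, where $\alpha'=\frac12(\alpha_0+\min(a,1))$. The constant $C_1$
depends in addition on $R,\sigma_4,\kappa,E$ and $F_\tau$.
\end{theorem}

To make the optimality claim self-contained, we also prove the matching lower bound.
We use the usual hypercube of alternatives and a change of measure
\citep[cf.][Chapter~2]{Tsy}, and claim no novelty for this part. The
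$[\cH]^\gamma$ norm is read as $+\infty$ outside $[\cH]^\gamma$.

\begin{theorem}[Lower bound; {\citealp[Theorem~2]{ZLL}}]\label{thm:lower}
Let $\mu$ satisfy Assumption~\ref{a:edr} for all $i\ge1$, let $s>0$, and let
$0\le\gamma\le\min(s,1)$. There is $c>0$ with the following property. For every
$\delta\in(0,1)$, all sufficiently large $n$ and every estimator $\hat f$, some
$\rho$ with marginal $\mu$ satisfies Assumptions \ref{a:src} and \ref{a:mom} and
gives, with probability at least $1-\delta$,
\[
\|\hat f-\fs\|_{[\cH]^\gamma}^2\ge c\,\delta\,n^{-\frac{(s-\gamma)\beta}{s\beta+1}} .
\]
\end{theorem}

\begin{remark}[Optimality]
The rates in Theorems \ref{thm:main} and \ref{thm:lower} agree when
$\alpha_0-\frac1\beta<s\le2\tau$. If $\alpha_0=\frac1\beta$, this is every
$s\in(0,2\tau]$. \citet[Section~4]{ZLL} give Sobolev, periodic and spherical
examples with this index.
\end{remark}

\section{Discussion}\label{sec:disc}

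\subsection{Comparison with related results}

Table~\ref{tab:compare} lists what replaces each tool in the original proof. The
tools in the middle column are neither cited nor reproved here.

\begin{table}[ht]
\centering\small
\begin{tabular}{p{0.2\textwidth}p{0.38\textwidth}p{0.32\textwidth}}
\toprule
Task & \citet{ZLL} & This paper\\
\midrule
Unbounded target & Real interpolation, reiteration, Lorentz spaces,
$L^q$-embedding, truncation & One variance bound\\[3pt]
Sample covariance & Operator Bernstein inequality & Mean square of a product of
projections\\[3pt]
Noise & Hilbert space Bernstein inequality & One variance bound\\[3pt]
Smoothness $s>1$ & Cordes inequality; operator H\"older and Lipschitz bounds; three
ranges of $s$ & One scalar inequality\\[3pt]
Choice of $\nu$ & Two separate calculations & One condition, $n\ge b\nu^a$\\
\bottomrule
\end{tabular}
\caption{Ingredients of the two proofs of Theorem~\ref{thm:main}.}
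\label{tab:compare}
\end{table}

One might expect moment bounds to cost a power of $1/\delta$ in the error. They do
not, because every fluctuation we bound is of smaller order than the target rate.
The confidence level therefore enters only through $N$, and even the factor
$(\ln\frac6\delta)^2$ can be dropped.

\subsection{Other discussions}

The method has two costs, both in quantities that Theorem~\ref{thm:main} leaves
unspecified. Our threshold $N$ is polynomial in $1/\delta$, while exponential
inequalities give a milder dependence when the target is bounded. Also, $C_1$
contains the square of the number of blocks, and this number grows like
$1/(a-\alpha_0)$ as $a$ decreases to $\alpha_0$. We make no claim about optimality
for $s\le\alpha_0-\frac1\beta$.

\section{Proofs}\label{sec:proofs}

\subsection{A lower bound for the sample covariance}

\begin{lemma}\label{lem:cov}
Let $z_1,\dots,z_n$ be i.i.d.\ in $\cH$, with $\|z_1\|^2\le K$ almost surely and
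$\Sigma:=\E\,z_1\otimes z_1\preceq I$. Put
$\hat\Sigma=\frac1n\sum_iz_i\otimes z_i$. For every integer $1\le m\le n$, with
probability at least $1-4(8mK/n)^m\tr\Sigma$,
\[
I-\Sigma+\hat\Sigma\succeq\frac1{16m}I .
\]
\end{lemma}

\begin{proof}
Take disjoint sets $J_1,\dots,J_m\subseteq\{1,\dots,n\}$ of size
$\ell=\lfloor n/m\rfloor\ge n/(2m)$, and put
\[
A_j=\Sigma-\frac1\ell\sum_{i\in J_j}z_i\otimes z_i .
\]
These operators are independent, compact and self-adjoint, and $A_j\preceq I$. Let
$P_j$ be the orthogonal projection onto the span of the eigenvectors of $A_j$ with
eigenvalue greater than $\frac12$. Comparing eigenvalues gives
\begin{equation}\label{eq:P}
P_j\preceq4A_j^2,\qquad I-P_j\preceq2(I-A_j).
\end{equation}
Set $W_0=I$ and $W_j=P_jW_{j-1}$.

We first show that $W_m$ is small. As $A_j$ is an average of $\ell$ independent
centered terms,
\[
\E A_j^2=\frac1\ell\Big(\E\big[\|z_1\|^2z_1\otimes z_1\big]-\Sigma^2\Big)
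\preceq\frac K\ell\Sigma .
\]
Thus $\E P_j\preceq q\Sigma\preceq qI$ with $q=8mK/n$. It follows that
$\E\|W_1\|_2^2=\tr\E P_1\le q\tr\Sigma$. For $j\ge2$, independence gives
\[
\E\|W_j\|_2^2=\E\tr\big(W_{j-1}^*(\E P_j)W_{j-1}\big)\le q\,\E\|W_{j-1}\|_2^2 .
\]
By Markov's inequality, $\|W_m\|\le\|W_m\|_2\le\frac12$ with probability at least
$1-4q^m\tr\Sigma$.

Now let $v\in\cH$. The two terms on the right of
$v-W_jv=(I-P_j)v+P_j(v-W_{j-1}v)$ are orthogonal, so by induction
\begin{equation}\label{eq:union}
\|v-W_mv\|^2\le\sum_{j=1}^m\|(I-P_j)v\|^2 .
\end{equation}
If $\|W_m\|\le\frac12$, the left side is at least $\frac14\|v\|^2$ for every $v$.
Using \eqref{eq:P}, we conclude that
\[
\frac14I\preceq2\sum_{j=1}^m(I-A_j)
\preceq2m(I-\Sigma)+\frac{2n}{\ell}\hat\Sigma
\preceq4m(I-\Sigma+\hat\Sigma).\qedhere
\]
\end{proof}

\subsection{Some bounds}

From now on $\nu\ge1$, $T_\nu=T+\nu^{-1}I$ and $T_{X\nu}=T_X+\nu^{-1}I$. Define
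\[
z_x=T_\nu^{-1/2}k_x,\qquad
\Sigma=\E\,z_x\otimes z_x=TT_\nu^{-1}\preceq I,\qquad
\cN=\tr\Sigma=\E\|z_x\|^2,
\]
and let $K$ be the essential supremum of $\|z_x\|^2$. Recall that i.i.d.\
square-integrable elements $V_1,\dots,V_n$ of any Hilbert space satisfy
\begin{equation}\label{eq:var}
\E\Big\|\frac1n\sum_{i=1}^nV_i-\E V_1\Big\|^2\le\frac1n\E\|V_1\|^2 .
\end{equation}

\begin{lemma}\label{lem:basic}
Under the hypotheses of Theorem~\ref{thm:general}:
\begin{itemize}
\item[(a)] $\|f\|_{[\cH]^\gamma}\le\nu^{\gamma/2}\|T_\nu^{1/2}f\|$ for $f\in\cH$ and
$0\le\gamma\le1$;
\item[(b)] $K\le M_\alpha^2\nu^\alpha$ for $\alpha_0<\alpha\le1$, and
$\cN\le\frac{\beta}{\beta-1}(C_\lambda\nu)^{1/\beta}$;
\item[(c)] $\|T_{X\nu}\varphi_\nu(T_X)\|\le2E$, and
$\|T_{X\nu}^\theta\psi_\nu(T_X)\|\le F_\tau(2/\nu)^\theta$ for $0\le\theta\le\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $c_i=\langle f,\lambda_i^{1/2}e_i\rangle$. Then
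$\|f\|_{[\cH]^\gamma}^2=\sum_i\lambda_i^{1-\gamma}c_i^2
\le\nu^\gamma\sum_i(\lambda_i+\nu^{-1})c_i^2\le\nu^\gamma\|T_\nu^{1/2}f\|^2$.

(b) If $\|v\|\le1$, part (a) gives
$|\langle z_x,v\rangle|=|(T_\nu^{-1/2}v)(x)|\le M_\alpha\nu^{\alpha/2}$ for almost
every $x$. Letting $v$ run over a countable dense subset of the unit ball bounds
$K$. Moreover,
\[
\cN\le\sum_i\min(1,\nu\lambda_i)
\le\int_0^\infty\min(1,C_\lambda\nu t^{-\beta})\,\mathrm{d}t
=\frac{\beta}{\beta-1}(C_\lambda\nu)^{1/\beta}.
\]

(c) The spectrum of $T_X$ lies in $[0,\kappa^2]$. Combine \eqref{eq:filter} with
$\lambda+\nu^{-1}\le2\max(\lambda,\nu^{-1})$.
\end{proof}

The next lemma is needed only for $s>1$. We write $t_+=\max(t,0)$.

\begin{lemma}\label{lem:power}
For every $t>0$ there is a constant $C_{t,\kappa}>0$ such that
\[
\E\|T_{X\nu}^t-T_\nu^t\|_2^2\le C_{t,\kappa}\,\nu^{(1-2t)_+}\frac{\cN}{n}.
\]
\end{lemma}

\begin{proof}
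We have $1-w^t\le\max(1,t)(1-w)$ for $w\in[0,1]$. Hence, for
$p,q\in[\nu^{-1},1+\kappa^2]$,
\begin{equation}\label{eq:scalar}
(p^t-q^t)^2\le\max(1,t)^2\max(p,q)^{2t-1}\frac{(p-q)^2}{\max(p,q)}
\le C'\nu^{(1-2t)_+}\frac{(p-q)^2}{q},
\end{equation}
where $C'=\max(1,t)^2(1+\kappa^2)^{(2t-1)_+}$. Since $T_X$ and $T$ are compact,
$\cH$ has orthonormal bases $\{\hat v_j\}$ and $\{v_i\}$ with
$T_{X\nu}\hat v_j=p_j\hat v_j$ and $T_\nu v_i=q_iv_i$. In these bases,
\[
\langle\hat v_j,(T_{X\nu}^t-T_\nu^t)v_i\rangle
=(p_j^t-q_i^t)\langle\hat v_j,v_i\rangle,\qquad
\langle\hat v_j,(T_X-T)T_\nu^{-1/2}v_i\rangle
=\frac{p_j-q_i}{\sqrt{q_i}}\langle\hat v_j,v_i\rangle .
\]
Squaring, summing over $i,j$ and applying \eqref{eq:scalar} yields
\[
\|T_{X\nu}^t-T_\nu^t\|_2^2\le C'\nu^{(1-2t)_+}\|(T_X-T)T_\nu^{-1/2}\|_2^2 .
\]
The last operator is the centered average of the $k_{x_i}\otimes z_{x_i}$. By
\eqref{eq:var}, its expected squared Hilbert--Schmidt norm is at most
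$\frac1n\E\big[\|k_x\|^2\|z_x\|^2\big]\le\kappa^2\cN/n$.
\end{proof}

\subsection{Upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
In this proof, $\lesssim$ hides only constants on which $C_2$ is allowed to depend.
Since $\alpha_0<\alpha'<\min(a,1)$, Lemma~\ref{lem:basic}(b) and $n\ge b\nu^a$ give
\begin{equation}\label{eq:scales}
\frac Kn\lesssim\nu^{-(a-\alpha')},\qquad
\cN\lesssim\nu^{1/\beta},\qquad
\frac{\cN}{n}\lesssim\nu^{-s}.
\end{equation}
Fix $m=\lceil a/(a-\alpha')\rceil$. We may assume $n\ge m$: otherwise $\nu^a<m/b$,
and the claim is vacuous for $C_2$ large enough.

\medskip\noindent\textbf{Step 1: decomposition.}
Write $\fs=\sum_if_ie_i$, and set
\[
h=\sum_{i:\,\lambda_i\ge1/\nu}f_ie_i\in\cH,\qquad u=\fs-h .
\]
For $0\le\gamma\le s$, the source condition gives
\begin{equation}\label{eq:approx}
\|u\|_{[\cH]^\gamma}^2
=\sum_{i:\,\lambda_i<1/\nu}\lambda_i^{s-\gamma}\lambda_i^{-s}f_i^2
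\le R^2\nu^{-(s-\gamma)} .
\end{equation}
From $y_i=h(x_i)+u(x_i)+\epsilon_i$ we get $g_Z=T_Xh+T_\nu^{1/2}(\xi+\zeta)$, where
\[
\xi=\frac1n\sum_{i=1}^nu(x_i)z_{x_i},\qquad
\zeta=\frac1n\sum_{i=1}^n\epsilon_iz_{x_i}.
\]
Therefore $\hat f_\nu-h=\varphi_\nu(T_X)T_\nu^{1/2}(\xi+\zeta)-\psi_\nu(T_X)h$.
With $B=T_\nu^{1/2}T_{X\nu}^{-1/2}$, this reads
\[
T_\nu^{1/2}(\hat f_\nu-h)
=B\,T_{X\nu}\varphi_\nu(T_X)\,B^*(\xi+\zeta)-B\,T_{X\nu}^{1/2}\psi_\nu(T_X)h .
\]
Apply Lemma~\ref{lem:cov} to the vectors $z_{x_i}$, for which
$I-\Sigma+\hat\Sigma=T_\nu^{-1/2}T_{X\nu}T_\nu^{-1/2}=(BB^*)^{-1}$. It shows that
$\|B\|^2\le16m$, except with probability at most
\[
4(8mK/n)^m\cN\lesssim\nu^{-a+1/\beta}\le\nu^{-s}.
\]
When $\|B\|^2\le16m$, Lemma~\ref{lem:basic}(c) gives
\begin{equation}\label{eq:master}
\|T_\nu^{1/2}(\hat f_\nu-h)\|\le32mE\big(\|\xi\|+\|\zeta\|\big)
+4\sqrt m\,\|T_{X\nu}^{1/2}\psi_\nu(T_X)h\| .
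\end{equation}
We now bound each of the three norms on the right by a multiple of $\nu^{-s/2}$.

\medskip\noindent\textbf{Step 2: the unbounded part $\xi$.}
For a unit vector $v$, the Cauchy--Schwarz inequality gives
\[
\langle\E\xi,v\rangle=\E\big[u(x)\langle z_x,v\rangle\big]
\le\|u\|_{L^2}\langle\Sigma v,v\rangle^{1/2}\le\|u\|_{L^2}.
\]
So $\|\E\xi\|\le\|u\|_{L^2}$, while $\E\|\xi-\E\xi\|^2\le\frac Kn\|u\|_{L^2}^2$ by
\eqref{eq:var}. Chebyshev's inequality and \eqref{eq:approx} imply
\[
\PP\big(\|\xi\|>2R\nu^{-s/2}\big)\le\frac Kn\lesssim\nu^{-(a-\alpha')}.
\]

\medskip\noindent\textbf{Step 3: the noise $\zeta$.}
Put $U_{ij}=\epsilon_i\epsilon_j\langle z_{x_i},z_{x_j}\rangle$, so that
$n^2\|\zeta\|^2=\sum_iU_{ii}+2\sum_{i<j}U_{ij}$. The diagonal terms are
independent. An off-diagonal term $U_{ij}$ has mean zero and is uncorrelated with
every other term, because that term omits $i$ or $j$ and $\E(\epsilon\mid x)=0$.
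Since $\E(\epsilon^2\mid x)\le\sigma_4^2$,
\[
\E U_{11}\le\sigma_4^2\cN,\qquad
\E U_{11}^2\le\sigma_4^4K\cN,\qquad
\E U_{12}^2\le\sigma_4^4\,\E\langle\Sigma z_x,z_x\rangle\le\sigma_4^4\cN .
\]
Hence $\E\|\zeta\|^2\le\sigma_4^2\cN/n$ and
$\Var(\|\zeta\|^2)\le\sigma_4^4(K/n+2)\cN/n^2$. By Chebyshev's inequality,
\[
\PP\Big(\|\zeta\|^2>\sigma_4^2\Big(\frac{\cN}{n}+\nu^{-s}\Big)\Big)
\le\Big(\frac Kn+2\Big)\frac{\nu^{2s}\cN}{n^2}
\lesssim\nu^{2s+1/\beta-2a}\le\nu^{-1/\beta}.
\]
Outside this event, $\|\zeta\|\lesssim\sigma_4\nu^{-s/2}$ by \eqref{eq:scales}.

\medskip\noindent\textbf{Step 4: the residual of the filter.}
If $s\le1$, then
$\|h\|^2=\sum_{\lambda_i\ge1/\nu}\lambda_i^{s-1}\lambda_i^{-s}f_i^2\le R^2\nu^{1-s}$.
Lemma~\ref{lem:basic}(c) with $\theta=\frac12$ gives
$\|T_{X\nu}^{1/2}\psi_\nu(T_X)h\|\le\sqrt2F_\tau R\nu^{-s/2}$.

If $s>1$, put $t=(s-1)/2$ and $w=T_\nu^{-t}h$. Then
$\|w\|^2\le\sum_i\lambda_i^{-2t-1}f_i^2\le R^2$ and
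$h=T_{X\nu}^tw-(T_{X\nu}^t-T_\nu^t)w$. Lemma~\ref{lem:basic}(c), with
$\theta=\frac s2\le\tau$ and with $\theta=\frac12$, gives
\[
\|T_{X\nu}^{1/2}\psi_\nu(T_X)h\|
\le F_\tau R\Big[(2/\nu)^{s/2}+(2/\nu)^{1/2}\|T_{X\nu}^t-T_\nu^t\|_2\Big].
\]
This is at most a constant multiple of $\nu^{-s/2}$ unless
$\|T_{X\nu}^t-T_\nu^t\|_2^2>C_{t,\kappa}\nu^{1-s}$. By Lemma~\ref{lem:power},
Markov's inequality and \eqref{eq:scales}, that event has probability at most
\[
\nu^{(2-s)_+}\,\nu^{s-1}\frac{\cN}{n}\lesssim\nu^{-\min(s-1,1)} .
\]

\medskip\noindent\textbf{Step 5: conclusion.}
We have excluded at most four events. Their total probability is at most
$C_2\nu^{-\eta}$, where $\eta>0$ is the least of $s$, $a-\alpha'$, $1/\beta$ and,
if $s>1$, also $s-1$. Outside them, \eqref{eq:master} gives
$\|T_\nu^{1/2}(\hat f_\nu-h)\|\le C\nu^{-s/2}$, with $C$ depending only on the
quantities listed for $C_1$. By Lemma~\ref{lem:basic}(a) and \eqref{eq:approx},
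\[
\|\hat f_\nu-\fs\|_{[\cH]^\gamma}
\le\nu^{\gamma/2}\|T_\nu^{1/2}(\hat f_\nu-h)\|+\|u\|_{[\cH]^\gamma}
\le(C+R)\,\nu^{-(s-\gamma)/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assumption~\ref{a:mom} allows $\sigma_4^4=12\sigma^2L^2$. Take $a=s+\frac1\beta$ in
the first case and $a=\alpha$ in the second. In both cases $a>\alpha_0$ and
$a\ge s+\frac1\beta$. Moreover $\nu\to\infty$, and $n\ge b\nu^a$ for all $n\ge3$,
with $b$ determined by the constants in the choice of $\nu$. Choose $N\ge3$ so that
$\nu\ge1$ and $C_2\nu^{-\eta}\le\delta$ for $n\ge N$. Theorem~\ref{thm:general}
then bounds the squared error by $C_1\nu^{-(s-\gamma)}$ with probability at least
$1-\delta$. Substituting $\nu$ and using $\ln\frac6\delta>1$ gives both claims.
\end{proof}

\subsection{Lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $\bar\sigma=\min(\sigma,L)$ and
$c_0=\min\{R^2(c_\lambda2^{-\beta})^s,\bar\sigma^2/32\}$. Let
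\[
p=\lfloor n^{1/(s\beta+1)}\rfloor,\qquad
\Delta=\sqrt{c_0\delta/n},\qquad
f_\omega=\Delta\sum_{j=1}^p\omega_je_{p+j}\quad\text{for }\omega\in\{\pm1\}^p .
\]
Let $\PP_\omega$ be the law of the sample when $x\sim\mu$ and
$y=f_\omega(x)+\bar\sigma G$, with $G$ an independent standard normal variable. Let
$\PP_0$ be the corresponding law for the zero function. Assumption~\ref{a:src}
holds because $\|f_\omega\|_{[\cH]^s}^2\le p\Delta^2\lambda_{2p}^{-s}\le R^2$.
Assumption~\ref{a:mom} holds because $\E|G|^j\le j!/2$ for $j\ge2$.

Under $\PP_\omega$ and given the inputs,
$\Lambda_\omega=\ln(\mathrm{d}\PP_\omega/\mathrm{d}\PP_0)$ is normal with mean $V/2$
and variance $V=\bar\sigma^{-2}\sum_if_\omega(x_i)^2$. Thus
\[
\E_\omega|\Lambda_\omega|\le\E\big(V/2+\sqrt V\big)\le\E V+\frac12
\le\frac{\delta p}{32}+\frac12,
\qquad\text{so}\qquad
\PP_\omega\Big(\Lambda_\omega>\frac p{16}\Big)\le\frac\delta2+\frac8p .
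\]
Let $\hat\omega_j$ be the sign of $\langle\hat f,e_{p+j}\rangle_{L^2}$, taken as
$+1$ at zero. Let $D_\omega$ be the number of $j$ with $\hat\omega_j\ne\omega_j$.
For every sample, the proportion of $\omega$ with $D_\omega\le p/4$ is at most
\[
2^{-p}\sum_\omega3^{p/4-D_\omega}=3^{p/4}(2/3)^p\le e^{-p/8}.
\]
Splitting according to whether $\Lambda_\omega\le p/16$, we obtain
\begin{align*}
2^{-p}\sum_\omega\PP_\omega(D_\omega\le p/4)
&\le e^{p/16}\,2^{-p}\sum_\omega\PP_0(D_\omega\le p/4)+\frac\delta2+\frac8p\\
&\le e^{-p/16}+\frac\delta2+\frac8p ,
\end{align*}
which is at most $\delta$ for large $n$. So for some $\omega$ we have
$D_\omega>p/4$ with $\PP_\omega$-probability at least $1-\delta$. Each wrong sign
means an error of at least $\Delta$ in the corresponding coefficient. On this event,
therefore,
\[
\|\hat f-f_\omega\|_{[\cH]^\gamma}^2\ge\frac p4\lambda_p^{-\gamma}\Delta^2
\ge\frac{c_0\delta\,p^{1+\gamma\beta}}{4C_\lambda^\gamma n}
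\ge c\,\delta\,n^{-\frac{(s-\gamma)\beta}{s\beta+1}}.\qedhere
\]
\end{proof}

\end{document}
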